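\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tc}{T_c^{(0)}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Avoided criticality and super-Arrhenius relaxation in a weakly frustrated Ising model: an exact activation barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to the frustration-based theory of glass formation, weak frustration removes a critical point and replaces it by a crossover to activated dynamics. The dynamical part of this scenario has rested on scaling arguments and disputed simulations. We prove the scenario for a nearest-neighbor model without disorder: the square-lattice Ising model with one frustrated plaquette in each $\ell\times\ell$ cell. For every $\ell$ the free energy is analytic at all positive temperatures. As $\ell\to\infty$, the relaxation time of the infinite system stays bounded at and above the Onsager temperature $\Tc$. Below $\Tc$ the spin autocorrelation function develops a plateau that lasts for a time exponential in $\ell$. For $0.43\,\Tc\le T<\Tc$ we find the exponent exactly: $\ell^{-1}\ln\tau_\alpha\to2\ln[\sinh^2 2\beta/(e^{2\beta}\tanh\beta)]$. The activation free energy thus starts from zero at the avoided critical point, grows on cooling, and diverges as frustration vanishes.
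\end{abstract}

\section{Introduction}\label{sec:intro}

A recurring weakness of theories of the glass transition is the step that leads from a Hamiltonian to a law for the relaxation time. This step is usually taken by guessing which rearrangement is the slowest and estimating its cost. When a simulation then disagrees with the theory, it is hard to know whether to blame the physical idea, the guess, or the short times available.

The approach based on \emph{frustration}, reviewed by Tarjus, Kivelson, Nussinov and Viot \cite{TKNV}, is a case in point. It attributes the slowing down to a nearby ordering transition that the system cannot complete. The review left open whether the resulting scaling laws follow from any statistical-mechanical model. In this article we give a model for which both the avoided transition and the activated slowing down can be proved, and for which the barrier can be computed in closed form.

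We first recall what the scenario asserts and what is known about it (section~\ref{sec:scenario}), and then define the model and state the results (section~\ref{sec:model}). In section~\ref{sec:avoided} we prove that the critical point is avoided. We next describe the equilibrium mosaic of domains (section~\ref{sec:mosaic}) and derive the plateau and the barrier (section~\ref{sec:relax}). Section~\ref{sec:connection} makes contact with descriptions in terms of landscapes and defects, and section~\ref{sec:conclusion} discusses the limitations of the results.

\section{The frustration scenario: what remains to be proved?}\label{sec:scenario}

The scenario of Refs.~\cite{KKZNT,TKNV} can be reduced to three assertions.

1) \emph{The critical point $\Tc$ of the unfrustrated system is avoided.} For arbitrarily weak frustration there is no transition near $\Tc$.

2) \emph{Below $\Tc$ the system is a mosaic of ordered domains.} Relaxation proceeds in two steps, and the second or $\alpha$ step requires the domains to rearrange.

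3) \emph{This rearrangement is activated.} The collective part of the activation free energy $T\ln\tau_\alpha$ vanishes above $\Tc$ and grows below it as
\begin{equation}\label{eq:fldt}
\Delta E^*(T)\simeq B\,\Tc\,(1-T/\Tc)^{\psi}.
\end{equation}
The fragility parameter $B$ increases when frustration decreases. As in Ref.~\cite{TKNV}, ``super-Arrhenius'' refers to this growth of the activation free energy on cooling.

The first assertion was established for Coulomb frustrated spins in the spherical limit \cite{CEKNT} and examined in a $1/N$ expansion \cite{NRKC}. The evidence for the other two is numerical, and it is mixed. Simulations of Coulomb frustrated models were read as supporting them \cite{GTV}, but the slow dynamics of a closely related model was traced to Gaussian fluctuations \cite{GR}. Super-Arrhenius behavior has been observed for a liquid on the hyperbolic plane \cite{STV}. On the other hand, Esterlis, Kivelson and Tarjus \cite{EKT} found neither a well-developed plateau nor a super-Arrhenius regime in the two-dimensional XY model with a small flux per plaquette. They concluded that an avoided transition is not enough by itself.

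Super-Arrhenius laws have been proved for kinetically constrained models \cite{CMRT} and for the triangular plaquette model \cite{BHM}. These laws concern the limit $T\to0$, and no avoided critical point is involved. For the unfrustrated Ising model in a \emph{finite} square, the relaxation time is known to be exponential in the side for free and for certain mixed boundary conditions \cite{M94,CGMS,AY}. In the free case the rate is the surface tension. These are the closest precedents for our dynamical estimates. In the present problem the system is infinite, its dynamics is not monotone, and the length that controls the barrier comes from frustration.

Periodically frustrated Ising models have also been studied for a long time \cite{T77,V77,LO,HWZ}, and their spectral curves remain a subject of research \cite{dTR}. Villain's odd model \cite{V77}, which has no transition at positive temperature, is the case $\ell=1$ of the family considered here. We know of no earlier work that proves all three assertions for one model.

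\section{Dilute frustration in the Ising model: definitions and results}\label{sec:model}

Place spins $S_u=\pm1$ on the sites of $\Z^2+(\frac12,\frac12)$, so that the plaquette centers form the dual lattice $\Z^2$. The Hamiltonian is
\begin{equation}\label{eq:H}
H=-\sum_{\langle uu'\rangle}J_{uu'}S_uS_{u'} .
\end{equation}
We set $J_{uu'}=-1$ on the bonds that cross a segment $[2i\ell,(2i+1)\ell]\times\{j\ell\}$ with $i,j\in\Z$, and $J_{uu'}=1$ on all others. The frustrated plaquettes, around which the product of the couplings is $-1$, are the points of $F=\ell\Z^2$. Any other choice of signs with the same $F$ is gauge equivalent to this one. The frustration parameter is the density $f=\ell^{-2}$. The $\ell\times\ell$ squares with corners in $F$ will be called \emph{domains}. We write $\beta=1/T$.

Let $\Gamma$ be the set of dual edges that cross unsatisfied bonds, and $\partial\Gamma$ the set of its vertices of odd degree. Then $\partial\Gamma=F$, and the Boltzmann weight is proportional to $x^{|\Gamma|}$ with $x=e^{-2\beta}$. To define equilibrium, give this weight to every $\Gamma$ with $\partial\Gamma=F$ on a torus of side $n\ell$, $n$ even. This amounts to summing over periodic and antiperiodic boundary conditions. Let $n\to\infty$ along any convergent subsequence, and recover the spins from $\Gamma$ with an unbiased global sign. The result is a Gibbs state $\mu$ in which the law of $\Gamma$ is invariant under $\ell\Z^2$. The thermodynamic limit is always taken before $\ell\to\infty$.

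The spins evolve by continuous-time Metropolis or heat-bath single-spin flips. We study the equilibrium autocorrelation function averaged over a domain $Q$,
\begin{equation}
C(t)=\ell^{-2}\sum_{u\in Q}\mu[S_u(0)S_u(t)],
\end{equation}
which is nonincreasing by reversibility.

The unfrustrated model has $\Tc=2/\ln(1+\sqrt2)$. Below $\Tc$ its magnetization is $m=(1-\sinh^{-4}2\beta)^{1/8}$. The free energies of a domain wall per step $(1,0)$ and per step $(1,1)$ are, in units of $T$ \cite{MW},
\begin{equation}
\gamma_1=2\beta+\ln\tanh\beta,\qquad \gamma_2=2\ln\sinh2\beta .
\end{equation}
We define
\begin{equation}\label{eq:Delta}
\Delta=2(\gamma_2-\gamma_1)=2\ln\frac{\sinh^2 2\beta}{e^{2\beta}\tanh\beta}.
\end{equation}
Thus $\Delta\ell$ is the cost of bending two walls, lying on opposite sides of a domain, until they touch at its center.

\begin{theorem}[Avoided criticality]\label{th:static}
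For every $\ell\ge1$, the free energy per spin $\Phi_\ell(T)$ is real analytic on $0<T<\infty$. It differs from Onsager's free energy by at most $1/\ell$.
\end{theorem}

\begin{theorem}[Activated relaxation]\label{th:dynamic}
Fix $T>0$, let $\ell\to\infty$, and let $t_\ell\to\infty$.
\begin{enumerate}
\item[(i)] If $T\ge\Tc$, then $C(t_\ell)\to0$.
\item[(ii)] If $T<\Tc$ and $\limsup\ell^{-1}\ln t_\ell<\min(\Delta,\gamma_1)$, then $C(t_\ell)\to m^2$.
\item[(iii)] If $T<\Tc$ and $\liminf\ell^{-1}\ln t_\ell>\Delta$, then $C(t_\ell)\to0$.
\end{enumerate}
\end{theorem}

Theorem~\ref{th:dynamic} is our main result. By (i), for $T\ge\Tc$ the time needed for $C$ to fall to any fixed positive level stays bounded as frustration vanishes. For $T<\Tc$, define $\tau_\alpha$ by $C(\tau_\alpha)=m^2/e$. Any other level below the plateau would do as well.

The thresholds in (ii) and (iii) coincide when $2\gamma_2\le3\gamma_1$. With $y=e^{2\beta}$ this reads $(y-1)(1+1/y)^7\le16$. The left side equals $16$ at the critical value $y=1+\sqrt2$, decreases up to $y=3+\sqrt2$, increases afterwards, and is still below $16$ at $y=8$. The condition therefore holds down to a temperature $T_1<2/\ln8<0.43\,\Tc$, and
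\begin{equation}\label{eq:law}
\lim_{\ell\to\infty}\frac{\ln\tau_\alpha}{\ell}=\Delta(T)\qquad\text{for }T_1\le T<\Tc .
\end{equation}
Below $T_1$, all limit points of $\ell^{-1}\ln\tau_\alpha$ lie between $\gamma_1$ and $\Delta$.

In the range of Eq.~\eqref{eq:law} the activation free energy is $\Delta E^*=\ell\,T\Delta(T)$ to leading order in $\ell$. It increases strictly on cooling, because
\[
\beta\frac{d\Delta}{d\beta}-\Delta
=4\beta\Big(\frac1{y-1}-\frac3{y+1}\Big)+2\ln\frac{4}{(1-1/y)(1+1/y)^3}
\ge-\frac4e+2\ln\frac{64}{27}>0 .
\]
Expanding Eq.~\eqref{eq:Delta} about the avoided critical point gives
\begin{equation}
\Delta E^*(T)\simeq8(\sqrt2-1)\,f^{-1/2}\,(1-T/\Tc).
\end{equation}
This is Eq.~\eqref{eq:fldt} with $\psi=1$ and $B\propto f^{-1/2}$.

\section{Avoided criticality}\label{sec:avoided}

There are $1/(2\ell)$ negative bonds per spin, which gives the second statement of Theorem~\ref{th:static}. For the first we use the Kac--Ward formula \cite{KW,C10,CDC}.

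Put $\kappa_{uu'}=\tanh\beta J_{uu'}$, so that $0<|\kappa|<1$. The Kac--Ward operator acts on functions of oriented bonds by
\[
(W\varphi)(e)=\kappa_e\sum_{e'}e^{i\alpha(e,e')/2}\varphi(e').
\]
Here $e'$ continues $e$ without backtracking and $\alpha$ is the turning angle. Let $P(k)$, $k\in[0,2\pi)^2$, be the determinant of $1-W$ on Bloch waves for the $2\ell\times2\ell$ cell.

On a torus of $N$ spins, $1-W$ has four determinants, periodic or antiperiodic in each direction. Their square roots are related by a fixed invertible matrix to the four spin partition functions divided by $(2\cosh^2\beta)^N$ \cite{C10}. This is a polynomial identity in the $\kappa_e$, so it holds for either sign of the couplings. The four spin partition functions have the same free energy. Hence, if $P$ has no zero,
\begin{equation}
-\beta\Phi_\ell=\ln(2\cosh^2\beta)+\frac1{8\ell^2}\int\frac{d^2k}{(2\pi)^2}\ln|P(k)| .
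\end{equation}
Since $P$ is analytic in $\beta$, it suffices to show that it never vanishes. Suppose that $P(k)=0$ at some temperature. We reach a contradiction in three steps.

The first step puts $W\varphi=\varphi$ in real form. Let $e_j$, $j\in\Z$, be the unit vector at angle $j\pi/2$. Write the value of $\varphi$ on the bond from $u$ to $u'=u+e_j$ as $e^{-i\pi j/4}X_j(u)$. Then $X_{j+4}=-X_j$ and $X_j(u)=\kappa_{uu'}(X_{j-1}+X_j+X_{j+1})(u')$. Set $Y_j=X_{j-3}+X_{j-2}+X_{j-1}+X_j$, so that $Y_j-Y_{j-1}=2X_j$. The equations become
\begin{equation}\label{eq:Y}
Y_j(u)-Y_{j-1}(u)=\kappa_{uu'}\,[Y_{j+1}(u')+Y_{j+2}(u')],\qquad Y_{j+4}=-Y_j .
\end{equation}
By assumption, the finite-dimensional space $V$ of real solutions built from the wave vectors $\pm k$ is nonzero.

The second step is a minimum principle. It is a version of the one known for Smirnov's primitive of a squared fermion \cite{S10,Ch}, and the point is that it ignores the signs of the couplings. Attach $Y_j(u)^2$ to the corner between $e_j$ and $e_{j+1}$ at $u$. For the bond $uu'$ write
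\[
A=Y_{j-1}(u),\quad B=Y_j(u),\quad B'=Y_{j+1}(u'),\quad A'=Y_{j+2}(u').
\]
Then $B,B'$ lie in the plaquette to the left of the bond and $A,A'$ in the plaquette to its right. Equation~\eqref{eq:Y} for the two orientations gives $B-A=\kappa(A'+B')$ and $B'-A'=\kappa(A+B)$. It follows that $B'^2-B^2=A'^2-A^2$. This increment telescopes around each plaquette, so it equals $\Psi(u)-\Psi(u')$ for some function $\Psi$. Averaging its two expressions, we get
\begin{equation}\label{eq:Psi}
\Psi(u)-\Psi(u')=\frac{1-\kappa^2}{4\kappa^2}\big[(B-A)^2-\kappa^2(A+B)^2\big].
\end{equation}

Suppose that $\Psi$ attains its infimum at $u$. Since $Y_{j+4}=-Y_j$, some $j$ has $AB\le0$. For that $j$ the right side of Eq.~\eqref{eq:Psi} is positive unless $A=B=0$, so $A=B=0$. The next value of $j$ then has $AB=0$, and continuing in this way all $Y_j(u)$ vanish. By Eq.~\eqref{eq:Psi} the neighbors of $u$ are minima too. Hence \emph{$\Psi$ attains its infimum only if $Y=0$}.

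The third step uses frustration. The half-turn $u\mapsto-u$ about the frustrated plaquette at the origin is a symmetry up to a gauge transformation:
\[
J_{-u,-u'}=\epsilon(u)\epsilon(u')J_{uu'},\qquad \epsilon(u)=(-1)^{\lfloor u_2/\ell\rfloor}=-\epsilon(-u).
\]
Therefore $(RY)_j(u)=\epsilon(u)Y_{j+2}(-u)$ maps $V$ to itself. In $R^2$ the sign $\epsilon(u)\epsilon(-u)=-1$ cancels the sign in $Y_{j+4}=-Y_j$. Thus $R^2=1$, whereas without frustration one would have $R^2=-1$. There is consequently a nonzero real $Y\in V$ with $RY=\pm Y$.

For this $Y$, the difference $\Psi(-u)-\Psi(u)$ is constant and odd, so $\Psi$ is even. The increments of $\Psi$ are Bloch waves with wave vectors $0,\pm2k$. Hence $\Psi$ is a linear function plus such waves, and evenness removes the linear part. So $\Psi$ is bounded. Translate by periods so as to bring a minimizing sequence for $\Psi$ into one cell. The translates of $Y$ stay in $V$ and have the same mean square. A subsequence therefore converges to a nonzero solution whose $\Psi$ attains its infimum. This contradiction proves Theorem~\ref{th:static}.

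\section{Statistical mechanics of the mosaic: walls and dimers}\label{sec:mosaic}

In this section $T<\Tc$ is fixed. Constants $C$ may depend on $T$. The number $\delta<1/20$ is small and fixed, with $1/\delta$ an integer, and $o(\cdot)$ refers to $\ell\to\infty$.

\subsection{Walls and the dual ferromagnet}

Let $\av{\cdot}$ be the unique state of the ferromagnet with spins $\sigma$ on the dual lattice, at the inverse temperature given by $\tanh\beta^*=x$. This ferromagnet is in its high-temperature phase. We write $\sigma_A=\prod_{a\in A}\sigma_a$ and use the following known facts \cite{MW,PV,CIV}. The decay rate $\gamma(v)=-\lim n^{-1}\ln\av{\sigma_0\sigma_{nv}}$ extends to a norm with the symmetries of the square and a strictly convex unit ball. It satisfies
\[
\av{\sigma_0\sigma_v}\le e^{-\gamma(v)},\qquad\gamma(1,0)=\gamma_1,\qquad\gamma(1,1)=\gamma_2 .
\]
In particular, $\gamma$ is nondecreasing in $|v_1|$ and $|v_2|$, and $\gamma_1<\gamma_2<2\gamma_1$. We set
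\[
G=\av{\sigma_0\sigma_{(\ell,0)}}=e^{-\gamma_1\ell-o(\ell)} .
\]

To decompose $\Gamma$ into curves, replace each dual vertex by a chain of three vertices. One end carries the north and east edges, and the other the south and west edges. The two auxiliary edges have weight $1$, and points of $F$ sit at middle vertices. Each $\Gamma$ extends uniquely to this planar graph with $\partial\Gamma=F$. Since all degrees are at most three, and middle vertices have degree two, every finite component of $\Gamma$ is either a simple \emph{loop} or a simple path between two points of $F$. We call such a path a \emph{wall}.

For a finite subgraph $D$, let $w(\Gamma)$ be the product of the edge weights, let $Z^A(D)=\sum_{\partial\Gamma=A}w(\Gamma)$, and let $P_D^A$ be the corresponding probability. The high-temperature expansion gives $Z^A(D)/Z^\emptyset(D)=\av{\sigma_A}_D$, which is the usual relation between frustration and dual correlations \cite{FHS}. By Griffiths' inequalities this ratio increases with $D$.

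The next lemma combines the random-line inequalities of Pfister and Velenik \cite{PV} with a chessboard estimate. The latter controls the infinitely many frustrated plaquettes that are not under consideration. Let $F_k$ be a $k\times k$ block of points of $F$, $k$ even.

\begin{lemma}\label{lem:wall}
Almost surely all components of $\Gamma$ are finite. There is a number $z$, with $z\ge\av{\sigma_{F_k}}^{1/k^2}$ for all even $k$ and in particular $z^2\ge G$, for which the following hold.
\begin{enumerate}
\item[(a)] The probability that $r$ given disjoint pairs of neighbors in $F$ are joined by walls is at most $(G/z^2)^r$.
\item[(b)] Prescribe the ends of $r$ distinct walls, and $q$ further points that they must visit in a given order. Let $L$ be the total $\gamma$-length of the polygonal lines through these points. The probability of this event is at most $C^qz^{-2r}e^{-L}$. The same bound holds with $r=0$ for a loop through $q$ points.
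\end{enumerate}
\end{lemma}

\begin{proof}
Write $D\setminus\lambda$ for $D$ with the vertices of $\lambda$ deleted. For a sum over vertex-disjoint simple paths $\lambda_i$ from $a_i$ to $b_i$, we claim that
\begin{equation}\label{eq:paths}
\sum\prod_i w(\lambda_i)\;Z^\emptyset\Big(D\setminus\bigcup_i\lambda_i\Big)\le Z^\emptyset(D)\prod_i\av{\sigma_{a_i}\sigma_{b_i}}_D .
\end{equation}
Fix all paths but the last, and let $D'$ be the graph they leave. The union of the last path with a disjoint even subgraph determines both. The sum over that path is therefore at most $Z^{\{a,b\}}(D')\le Z^\emptyset(D')\av{\sigma_a\sigma_b}_D$. Induction gives Eq.~\eqref{eq:paths}. If a path or loop must visit prescribed points, cut it by deleting one edge at each of them. This costs a bounded factor per point.

Now let $D$ be the torus. The probability that given paths, with set of ends $A$, are walls equals
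\[
\prod_i w(\lambda_i)\,\frac{Z^{F\setminus A}(D\setminus\bigcup\lambda_i)}{Z^F(D)}
\le\prod_i w(\lambda_i)\,\frac{Z^{\emptyset}(D\setminus\bigcup\lambda_i)}{Z^\emptyset(D)}\;
\frac{\av{\sigma_{F\setminus A}}_D}{\av{\sigma_F}_D}.
\]
The same holds for a loop, with $A=\emptyset$. The dual ferromagnet is reflection positive about the lines halfway between points of $F$. Apply the chessboard estimate \cite{FILS} with the function $1$ in the cells of $A$ and the central spin in all other cells. With $z_n=\av{\sigma_F}_D^{1/n^2}$, it gives
\begin{equation}
\av{\sigma_{F\setminus A}}_D\le z_n^{\,n^2-|A|}=z_n^{-|A|}\av{\sigma_F}_D .
\end{equation}
Cover $F$ by copies of $F_k$ and $O(n)$ neighboring pairs. Griffiths' inequality then gives $z:=\liminf z_n\ge\av{\sigma_{F_k}}^{1/k^2}$, and also $\av{\sigma_{F_2}}\ge G^2$.

Two-point functions on the torus decay exponentially, uniformly in $n$. The bounds just obtained therefore give a uniform exponential tail for the diameter of the component through any vertex. All components are thus finite in the limit, and (a) and (b) follow on letting $n\to\infty$.
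\end{proof}

Call a wall \emph{straight} if it joins neighbors in $F$ and stays within $\delta\ell$ of the segment between them.

\begin{lemma}\label{lem:straight}
Fix a square window of side $O(\ell)$. With probability $1-o(1)$, every component whose bounding rectangle meets the window is a straight wall or a loop of diameter less than $\delta\ell$.
\end{lemma}

\begin{proof}
Mark on an offending component two points that realize its diameter, and its ends if it is a wall. If it joins neighbors, mark also a point farther than $\delta\ell$ from their segment. For some $c_\delta>0$, a loop then has $L\ge c_\delta\ell$. A wall has $L\ge(\gamma_1+c_\delta)\ell$, by strict convexity if its ends are neighbors and by $\gamma_2>\gamma_1$ otherwise. The distance from the marked points to the window is at most $CL$, so the sum of $e^{-\eta L}$ over all markings is $O(\ell^2)$ for each $\eta>0$. Write $e^{-L}=e^{-(1-\eta)L}e^{-\eta L}$ with $\eta$ small, and apply Lemma~\ref{lem:wall}(b) with $z^{-2}\le e^{\gamma_1\ell+o(\ell)}$.
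\end{proof}

\subsection{Domain spins and local conditioning}\label{sec:domainspins}

Erase every loop. Replace every wall by the path between its ends that runs first horizontally and then vertically, starting from the lexicographically smaller end. Each operation reverses finitely many spins, all inside the bounding rectangle of the component. By Lemma~\ref{lem:wall}(b) and the Borel--Cantelli lemma, each spin is reversed finitely often. In the resulting configuration all unsatisfied bonds cross sides of domains. The spins of a domain $Q$ therefore share a common value $s_Q$, which we call the \emph{domain spin}.

We shall also use the following Markov property. Given a square $\Lambda$, reveal the spins outside $\Lambda$ and all components of $\Gamma$ that have a vertex outside $\Lambda$. Let $D$ be the graph left in $\Lambda$ after deleting the vertices of these components. The rest of $\Gamma$ then has the law $P_D^{F\cap D}$. No cycle of $D$ surrounds a deleted vertex. This law is therefore the Gibbs measure of the spins whose surrounding faces lie in $D$, all other spins being fixed.

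\subsection{Random clusters and screening}

Let $\phi_D$ be the free random-cluster measure on $D$ with cluster weight $2$ and edge parameter $2x/(1+x)$, auxiliary edges being always open. It satisfies the FKG inequality and increases with $D$ to a subcritical measure $\phi$ \cite{G06}. Let $\cF_A$ be the event that each cluster contains an even number of points of $A$. Then $\phi_D(\cF_A)=\av{\sigma_A}_D$. Moreover, $P_D^A$ is obtained by drawing $\omega$ from $\phi_D(\cdot\,|\cF_A)$ and then choosing $\Gamma\subset\omega$ uniformly among the subgraphs with $\partial\Gamma=A$ \cite{GJ}.

The following is a standard consequence of subcriticality.

\begin{lemma}\label{lem:screen}
Let $U$ be a set of edges of diameter $O(\ell)$, let $U^+$ be its $\delta\ell$-neighborhood, and let $D\supset U^+$. Let $\cA,\cA'$ be events of positive probability that depend only on $U$. The following hold uniformly in $D,\cA,\cA'$.
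\begin{enumerate}
\item[(a)] The measures $\phi_D(\cdot\,|\cA)$ and $\phi_D(\cdot\,|\cA')$ have a coupling with this property. With probability $1-o(1)$ there is a vertex set $K$, $U\subset K\subset U^+$, such that the edges leaving $K$ are closed in both configurations, and the two agree outside $K$.
\item[(b)] If $\cA$ is increasing, then $\phi_D(\cA)=(1-o(1))\,\phi(\cA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both measures are dominated by $\phi_D(\cdot\,|U\text{ open})$. Explore the set $K$ of vertices connected to $U$ in the dominating configuration, one edge at a time, coupling the three measures monotonically. When the exploration stops, all three induce the same free measure outside $K$. In the subcritical phase, the center of a wired box of radius $n$ is connected to its boundary with probability at most $e^{-cn}$ \cite{DRT}. A union bound over boxes halfway between $U$ and the complement of $U^+$ shows that $K\subset U^+$ with probability $1-o(1)$. This proves (a).

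For (b), reveal under $\phi$ the clusters that meet the complement of $U^+$. If none touches $U$, what remains is a free measure on a subgraph of $U^+$. By (a) and monotonicity, $(1-o(1))\phi(\cA)\le\phi_{U^+}(\cA)\le\phi_D(\cA)\le\phi(\cA)$.
\end{proof}

\subsection{The limit of weak frustration}

Straight walls form a dimer covering of $F$. We need three facts about dimers on the square lattice.

(i) The number $N_k$ of coverings of a $k\times k$ block satisfies $k^{-2}\ln N_k\to h=0.2915\ldots$, and $h$ is the maximal entropy per site of a translation-invariant measure on coverings \cite{K61,CKP}.

(ii) The measure of entropy $h$ is unique, is a Gibbs measure for uniform weights, and has a trivial tail \cite{Sh}.

(iii) Two coverings of a finite simply connected region are related by \emph{flips}, each of which rotates two parallel dimers on an elementary square \cite{Th}.

A covering determines the domain spins up to a global sign, and a flip on $Q$ reverses $s_Q$ alone. Let $\nu$ be the law of the domain spins given by the measure of entropy $h$ and an unbiased sign.

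\begin{lemma}\label{lem:dimer}
As $\ell\to\infty$, the law of $(s_Q)$ converges weakly to $\nu$.
\end{lemma}

\begin{proof}
For neighbors $a,b\in F$, let $\cA_{ab}$ be the event that $\omega$ connects them within $\delta\ell$ of their segment. By Eq.~\eqref{eq:paths} and strict convexity, the wall under $P_D^{\{a,b\}}$ is straight with probability $1-o(1)$ when $D$ is large. Since $\Gamma\subset\omega$, this gives $\phi(\cA_{ab})\ge(1-o(1))G$.

For a dimer covering of $F_k$, intersect the events $\cA_{ab}$ of its dimers. By FKG the intersection has probability at least $(1-o(1))G^{k^2/2}$. By Lemma~\ref{lem:screen}(a), this bound survives if we also require that different dimers be in different clusters. The resulting events are disjoint for different coverings and imply $\cF_{F_k}$. Hence $\av{\sigma_{F_k}}\ge(1-o(1))N_kG^{k^2/2}$. As $k$ is arbitrary, $\liminf z^2/G\ge e^{2h}$.

By Lemma~\ref{lem:straight}, every limit law is given by a translation-invariant measure on coverings and an unbiased sign. By Lemma~\ref{lem:wall}(a), it gives any $r$ prescribed dimers a probability at most $e^{-2hr}$. At least $k^2/2$ dimers are needed to cover $F_k$, so every pattern on $F_k$ has probability at most $e^{-hk^2}$. The entropy per site is thus at least $h$, and fact (ii) identifies the limit.
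\end{proof}

\section{Activated relaxation: the plateau and the barrier}\label{sec:relax}

Let $c_u\le1$ be the flip rates, $S^u$ the configuration with $S_u$ reversed, and $P_t$ the semigroup on $L^2(\mu)$. Its Dirichlet form is \cite{L85}
\[
\cE(g)=\tfrac12\sum_u\mu\big[c_u\,(g(S^u)-g(S))^2\big].
\]
The spectral theorem gives
\begin{equation}\label{eq:spectral}
\cE(P_tg)\le\|g\|^2/t,\qquad \|g\|^2-(g,P_tg)\le t\,\cE(g).
\end{equation}
Let $E_B$ be the conditional expectation given the spins outside a finite set $B$. If $B$ has at most $M$ sites in each column, or at most $M$ in each row, then
\begin{equation}\label{eq:block}
\|g-E_Bg\|^2\le C|B|\,e^{CM}\,\cE(g).
\end{equation}
This is the usual canonical-path bound \cite{M99}. One passes between two configurations of $B$ by changing the spins column by column, so that only $O(M)$ bonds join the part already treated to the rest of $B$. The bound holds for any signs of the couplings and any boundary condition, and hence also in finite volume.

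\subsection{Relaxation inside a domain}

We set $m=0$ for $T\ge\Tc$, so that terms containing $s_Q$ are then absent.

\begin{lemma}\label{lem:plateau}
Let $t_\ell\to\infty$ and $\varepsilon>0$. Then $\|P_{t_\ell}(S_u-ms_Q)\|\to0$, uniformly over the sites $u\in Q$ at distance at least $\varepsilon\ell$ from the sides of $Q$.
\end{lemma}

\begin{proof}
Put $g=P_{2t_\ell}(S_u-ms_Q)$, and let $B$ be a box of fixed size centered at $u$. The squared norm in question is
\[
(g,S_u-ms_Q)=(g-E_Bg,S_u)+(g,E_BS_u-ms_Q).
\]
The first term tends to zero by Eqs.~\eqref{eq:spectral} and \eqref{eq:block}. The second is at most $2\|E_BS_u-ms_Q\|$.

The couplings in and around $B$ are ferromagnetic. For $T\ge\Tc$, $|E_BS_u|$ is bounded by the magnetization with plus boundary condition, which tends to zero as $B$ grows.

For $T<\Tc$, take $\delta\ll\varepsilon$ and apply the Markov property in the square of side $\varepsilon\ell$ centered at $u$. By Lemma~\ref{lem:straight}, with probability $1-o(1)$ the graph $D$ contains the concentric square of half that side, and erasing or replacing the revealed components reverses no spin there. On this event, $s_QS$ has near $u$ the law of a ferromagnet with plus boundary condition in a region whose inner radius diverges. So $s_QS$ converges locally to the plus state. Hence $\|E_BS_u-ms_Q\|$ tends to the norm of $E_BS_u-m$ in that state. The latter vanishes as $B$ grows, because the plus state is extremal.
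\end{proof}

Since $\varepsilon$ is arbitrary, this proves Theorem~\ref{th:dynamic}(i). For $T<\Tc$ it gives
\begin{equation}\label{eq:reduce}
C(t_\ell)=m^2\,(s_Q,P_{t_\ell}s_Q)+o(1).
\end{equation}
It remains to find the lifetime of the domain spin.

\subsection{Lower bound: two walls must meet}\label{sec:lower}

Reversing $S_u$ changes $\Gamma$ only on the face that surrounds $u$. If at most one wall touches this face, the pairing of $F$ by walls is unchanged, and so are all the domain spins. In general, the domain spins can change only inside the bounding rectangle of the ends of the walls that touch the face.

Fix a site $u_0\in Q$. If reversing $S_u$ changes $s_Q$, then two walls touch the face of $u$, and we may choose them so that one of their ends $a_1,\dots,a_4$ satisfies $|a_i-u|_\infty\ge|u_0-u|_\infty$. Lemma~\ref{lem:wall}(b) gives
\begin{equation}\label{eq:Esum}
\cE(s_Q)\le C\,G^{-2}\sum_{u,a_1,\dots,a_4}e^{-L},\qquad L=\sum_{i=1}^4\gamma(a_i-u),
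\end{equation}
where the $a_i$ are distinct points of $F$ subject to that constraint. The constraint makes $\sum e^{-\eta L}$ bounded uniformly in $\ell$, for each $\eta>0$.

By the triangle inequality, $L\ge\gamma(a_i-a_j)+\gamma(a_k-a_l)$ for any division of the four ends into pairs. If they are the corners of a domain, the two diagonals give $L\ge2\gamma_2\ell$. Otherwise two of them differ by at least $2\ell$ in some coordinate, and $L\ge3\gamma_1\ell$. Inserting $G^{-2}=e^{2\gamma_1\ell+o(\ell)}$ in Eq.~\eqref{eq:Esum} and taking $\eta$ arbitrarily small, we obtain
\begin{equation}\label{eq:Es}
\cE(s_Q)\le\exp\big[-\min(\Delta,\gamma_1)\,\ell+o(\ell)\big].
\end{equation}
With Eqs.~\eqref{eq:spectral} and \eqref{eq:reduce}, this proves Theorem~\ref{th:dynamic}(ii).

\subsection{Upper bound: reversing one domain}

We now show that an observable which relaxes more slowly than $e^{\Delta\ell}$ cannot distinguish two mosaics related by a flip. The idea of moving an interface by updating thin blocks goes back to Refs.~\cite{M94,CGMS}. Here it is carried out by comparing a chain of constrained equilibrium measures, which does not require a monotone dynamics.

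\begin{lemma}\label{lem:flip}
Let $|g_\ell|\le1$ and $\cE(g_\ell)\le e^{-(\Delta+\varepsilon)\ell}$ for some $\varepsilon>0$. Fix a finite set of domains that contains $Q$ and its four neighbors. Let $\zeta,\zeta'$ be two patterns of domain spins on this set that come from dimer coverings related by a flip on $Q$. Then
\[
\mu[g_\ell\,1_{s=\zeta}]-\mu[g_\ell\,1_{s=\zeta'}]\to0 .
\]
\end{lemma}

\begin{proof}
We write $g=g_\ell$ and place the origin at the center of $Q$.

\emph{Localization.} Apply the Markov property in the centered square of side $2\ell$. Let $\mathcal O$ be the event that $D$ contains the centered square of side $3\ell/2$ and that $s$ agrees with $\zeta$ away from $Q$. It is determined by the revealed information, since the pairing inside $D$ then affects only $s_Q$. On $\mathcal O$, the set $A=F\cap D$ consists of the four corners of $Q$.

Let $\mathcal H$ and $\mathcal V$ be the events that walls pair these corners horizontally and vertically. By Lemma~\ref{lem:straight}, up to probability $o(1)$, the events $s=\zeta$ and $s=\zeta'$ are $\mathcal O\cap\mathcal H$ and $\mathcal O\cap\mathcal V$ in some order. Let $\cE_D$ be the Dirichlet form of the unrevealed spins under $P_D^A$. We shall prove that, uniformly on $\mathcal O$,
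\begin{equation}\label{eq:local}
\big|P_D^A[g1_{\mathcal H}]-P_D^A[g1_{\mathcal V}]\big|\le o(1)+e^{(\Delta+C\delta+o(1))\ell/2}\,\cE_D(g)^{1/2},
\end{equation}
with $C$ independent of $\delta$. The mean of $\cE_D(g)$ is at most $\cE(g)$. The lemma then follows from Jensen's inequality on choosing $C\delta<\varepsilon$.

\emph{Constrained measures.} For $0\le\theta\le1$, consider the two broken lines
\[
v_2=\pm\big[(1-\theta)\ell/2+\theta|v_1|\big],\qquad|v_1|\le\ell/2 .
\]
They are the horizontal sides of $Q$ at $\theta=0$, and together they form its diagonals at $\theta=1$. Let $\cA_\theta$ be the event that $\omega$ connects the ends of each line within distance $\delta\ell$ of that line. Let $\rho_\theta$ be the law obtained by drawing $\omega$ from $\phi_D(\cdot\,|\cA_\theta)$ and then choosing $\Gamma\subset\omega$ uniformly with $\partial\Gamma=A$. Define $\cA_\theta'$ and $\rho_\theta'$ in the same way, with the lines rotated by $90^\circ$.

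Along each line choose lattice points at spacing about $N$. The probability that two consecutive points, with difference $v$, are connected inside a sufficiently large fixed box is at least $\frac12\av{\sigma_0\sigma_v}$. Apply FKG, and let $\ell\to\infty$ and then $N\to\infty$. This gives
\begin{equation}\label{eq:tube}
\phi_D(\cA_\theta)\ge e^{-2\gamma(1,\theta)\ell-o(\ell)}\ge e^{-2\gamma_2\ell-o(\ell)} .
\end{equation}
Summing Eq.~\eqref{eq:paths} over the three pairings of $A$ gives $\phi_D(\cF_A)\le3e^{-2\gamma_1\ell}$. Since $\cA_\theta\subset\cF_A$,
\begin{equation}\label{eq:density}
\frac{d\rho_\theta}{dP_D^A}\le\frac{\phi_D(\cF_A)}{\phi_D(\cA_\theta)}\le e^{(\Delta+o(1))\ell},
\end{equation}
and likewise for $\rho'_\theta$.

\emph{The two ends.} By Eq.~\eqref{eq:tube}, $\av{\sigma_A}_D\ge\phi_D(\cA_0)\ge e^{-2\gamma_1\ell-o(\ell)}$. Equation~\eqref{eq:paths} and strict convexity then show that under $P_D^A$ both walls are straight with probability $1-o(1)$. Thus $\phi_D(\cA_0\cup\cA_0'\,|\cF_A)\to1$.

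Given $\cA_0$, Lemma~\ref{lem:screen}(a) shows that with probability $1-o(1)$ the upper corners are not connected to the lower ones. In that case $\cA_0'$ fails and $\mathcal H$ holds. The rotated statement holds too. By Lemma~\ref{lem:screen}(b) and the symmetry of $\phi$, we also have $\phi_D(\cA_0)/\phi_D(\cA_0')\to1$. Therefore
\begin{equation}\label{eq:ends}
P_D^A[g1_{\mathcal H}]=\tfrac12\rho_0[g]+o(1),\qquad P_D^A[g1_{\mathcal V}]=\tfrac12\rho_0'[g]+o(1).
\end{equation}

\emph{Moving the walls.} Consider the finite chain
\[
\rho_0,\ \rho_\delta,\ \rho_{2\delta},\ \dots,\ \rho_1,\ \rho_1',\ \dots,\ \rho_\delta',\ \rho_0' .
\]
Let $\rho,\tilde\rho$ be consecutive members. Their defining events depend on the set $U$ of edges within $3\delta\ell/2$ of the broken lines of $\rho$. Let $B$ be the set of sites within $3\delta\ell$ of those lines. It consists of unrevealed spins, and it has at most $20\delta\ell$ sites per column, or per row in the rotated case.

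Couple the two random-cluster configurations by Lemma~\ref{lem:screen}(a). The set $K$ contains $A$. Outside $K$, both contour configurations are therefore uniform even subgraphs of the same graph, and we take them equal.

Every site outside $B$ is joined to infinity by a horizontal or vertical half-line that avoids $B$. Indeed, in each quadrant the distance to the broken lines is the distance to a single segment. This convex function is nondecreasing along at least one of the two outward axis directions from any point. The two spin configurations agree far away and have the same contours along such a half-line. They consequently agree outside $B$ with probability $1-o(1)$, which gives $\rho[E_Bg]-\tilde\rho[E_Bg]=o(1)$.

Finally, the Cauchy--Schwarz inequality and Eqs.~\eqref{eq:density} and \eqref{eq:block} give
\[
\big|\rho[g-E_Bg]\big|^2\le e^{(\Delta+o(1))\ell}\,P_D^A\big[(g-E_Bg)^2\big]\le e^{(\Delta+C\delta+o(1))\ell}\,\cE_D(g),
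\]
and the same for $\tilde\rho$. Summing along the chain and using Eq.~\eqref{eq:ends} proves Eq.~\eqref{eq:local}.
\end{proof}

\subsection{From single reversals to complete relaxation}

Local rearrangements could still leave a memory of the global sign, as they do in a ferromagnet. We exclude this by an argument of Lieb--Schultz--Mattis type, based on anticommuting magnetic translations (compare Ref.~\cite{Lu}).

Let $t_\ell\ge e^{(\Delta+\varepsilon)\ell}$ and $g_\ell=P_{t_\ell}s_Q$. By Eq.~\eqref{eq:spectral}, Lemma~\ref{lem:flip} applies to $g_\ell$. By Lemma~\ref{lem:dimer}, every subsequential limit of the signed measures $\mu[g_\ell1_{s\in\,\cdot\,}]$ has the form $\chi\,d\nu$ with $|\chi|\le1$. The function $\chi$ is odd under $s\to-s$, since $g_\ell$ is odd.

Flips preserve $\nu$, so Lemma~\ref{lem:flip} shows that they preserve $\chi$ almost surely. By dimer fact (iii), $\chi$ is invariant under all finite rearrangements. An \emph{even} function with this invariance is a tail function of the dimers, and is constant by fact (ii). In particular $\chi^2$ is constant.

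Label the domains by $(i,j)\in\Z^2$. Unit translations of the dimers act on the domain spins as
\begin{equation}
(\Theta_1s)_{ij}=(-1)^js_{i+1,j},\qquad(\Theta_2s)_{ij}=s_{i,j+1},\qquad\Theta_1\Theta_2=-\Theta_2\Theta_1 .
\end{equation}
They preserve $\nu$. Each product $\chi\cdot(\chi\circ\Theta_a)$ is even and invariant under finite rearrangements, hence constant. If $\chi^2\ne0$, then $\chi\circ\Theta_a$ is a constant multiple of $\chi$, so that $\chi\circ\Theta_1\Theta_2=\chi\circ\Theta_2\Theta_1$. Because $\chi$ is odd, the two sides are also opposite. Therefore $\chi=0$.

It follows that $(s_Q,P_{t_\ell}s_Q)=\mu[g_\ell s_Q]\to0$. By Eq.~\eqref{eq:reduce}, this completes the proof of Theorem~\ref{th:dynamic}.

\section{Connection to other approaches: metastable states and defects}\label{sec:connection}

\subsection{Configurational entropy}

Reference~\cite{TKNV} argued that frustration should produce exponentially many long-lived states, and noted that counting them requires a time scale. The present model supplies one. By Eq.~\eqref{eq:Es}, for times in the range of Theorem~\ref{th:dynamic}(ii), the domain spins in any fixed window have their initial values with probability tending to one. By Lemma~\ref{lem:dimer}, the limiting ensemble of these frozen patterns has entropy $h$ per domain, that is, $hf$ per spin.

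This configurational entropy decreases with decreasing frustration, as the review anticipated. In the limit considered, however, it does not depend on $T$ below $\Tc$. The barrier grows on cooling because the wall tension grows, and no entropy crisis is involved.

\subsection{Defects}

The bound of section~\ref{sec:lower} contains two kinds of encounter. Two parallel walls may meet at the center of a domain, at a cost $\Delta\ell$. Two walls whose ends form a T may meet at a frustrated plaquette, at a cost $\gamma_1\ell$. The second encounter displaces a wall that joins second neighbors of $F$, which is a point defect of the dimer covering.

Above $T_1$, such defects cannot accelerate the relaxation on the exponential scale. Below $T_1$ their moves are the cheaper ones, which suggests a crossover to a facilitated dynamics. We have not determined whether defect motion actually decorrelates the spins faster than domain reversal. The exact exponent below $T_1$ remains open.

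\section{Conclusion}\label{sec:conclusion}

We have shown that the three assertions of the frustration-based approach hold together in a short-range model with ordinary spins and unconstrained dynamics. An arbitrarily dilute square array of frustrated plaquettes removes the Ising transition. The critical temperature survives as the onset of two-step, activated relaxation, with the barrier of Eq.~\eqref{eq:law} and a fragility parameter that diverges as frustration vanishes. This is consistent with the negative findings for the XY model \cite{EKT}. The additional ingredient here is a discrete order parameter, whose walls have a tension and must reconnect for the system to relax.

The result has definite limits. The model is two-dimensional. Its frustration is free of randomness, but it is periodic, whereas Ref.~\cite{TKNV} asks for frustration that is the same at every point. The domain size is therefore fixed by $f$ and does not grow on cooling. Accordingly we find $\psi=1$, and an Arrhenius plot of Eq.~\eqref{eq:law} shows a sharp onset at $\Tc$ followed by a nearly straight branch. Nothing here tests the value $\psi\approx8/3$ proposed for liquids or settles the behavior of the Coulomb frustrated models. Theorem~\ref{th:dynamic} is also asymptotic in $\ell$ at fixed $T$, and it gives neither the prefactor of $\tau_\alpha$ nor the shape of the final decay. A natural next step is to let the frustrated plaquettes move.

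\end{document}
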